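# OPTIMAL ACCELERATION OF DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

Let $\pi$ be a density on $\mathbb R^d$ proportional to $e^{-U}$, where $d\ge3$, $U$ is smooth, and $\frac12|\nabla U|^2-\Delta U$ grows at least like a power of $|x|$. Every drift $C$ with $\operatorname{div}(\pi C)=0$ gives a diffusion
$$dX(t)=\big(-\nabla U(X(t))+C(X(t))\big)\,dt+\sqrt2\,dW(t)$$
with equilibrium $\pi$. We determine what can be gained from a drift whose mean speed $\int|C|\,d\pi$ is at most $A$. As $A\to\infty$, the best spectral gap and the best convergence exponent in variational norm are of exact order $A^2$. The best relaxation time is, up to an absolute factor, $D_\pi/A$, where $D_\pi$ is the mean distance between two independent samples from $\pi$. Both constructions rest on an equivalence between drifts and jumps: the reversible diffusion, interrupted by any bounded jump mechanism that preserves $\pi$, is a limit of diffusions of the above form with no larger mean speed. Open problems are discussed at the end.

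**1. Introduction.** This paper determines how much a diffusion can be accelerated by a drift of prescribed size. In dimension three or more, the best spectral gap grows like the square of the mean speed of the drift. The analysis uses the fact that a weighted divergence-free drift can imitate jumps.

The question comes from Monte Carlo sampling. Let $U$ be smooth on $\mathbb R^d$, and let $\pi$ denote both the probability density proportional to $e^{-U}$ and the corresponding measure. If $\operatorname{div}(\pi C)=0$, then
$$dX(t)=\big(-\nabla U(X(t))+C(X(t))\big)\,dt+\sqrt2\,dW(t)\tag{1}$$
has equilibrium $\pi$. Hwang, Hwang-Ma and Sheu (2005), cited below as HHS, proved that the reversible choice $C=0$ is the slowest. They noted that their argument does not show how the rate depends on $C$, and they asked for the best drift.

For Gaussian $\pi$ and linear $C$, the optimum is known [Hwang, Hwang-Ma and Sheu (1993), Lelièvre, Nier and Pavliotis (2013)]. The limit of large multiples of a fixed drift was described by Constantin, Kiselev, Ryzhik and Zlatoš (2008) and by Franke, Hwang, Pai and Sheu (2010). Arbitrarily fast convergence was obtained on tori by Pai and Hwang (2013), and on $\mathbb R^d$, for confining $U$, by Feng, Li, Liu and Xu (2026).

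The quantitative constructions known to us give rates at most linear in the amplitude $A$ of the drift. Examples are the cellular flows of Iyer and Zhou (2023) and the time-dependent flows of Christie, Feng, Iyer and Novikov (2023), the latter with rate $A/\log^2A$. Miles and Doering (2018) observed decay on the scale $A^2$ numerically, for time-dependent flows adapted to a single initial datum.

Let $L_C=\Delta-\nabla U\cdot\nabla+C\cdot\nabla$, $L=L_0$ and $T(t)=e^{tL_C}$, and let $p(t,x,y)$ be the transition density. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\pi)$, and $\|\cdot\|$ for its norm and for the operator norm. The projection $f\mapsto\pi(f)=\int f\,d\pi$ is also denoted by $\pi$. The two criteria of HHS are
$$\lambda(C)=\sup\{\operatorname{Re}\mu:\ \mu\text{ in the spectrum of }L_C,\ \mu\ne0\},$$
$$\rho(C)=\inf\Big\{\rho:\int|p(t,x,y)-\pi(y)|\,dy\le g(x)e^{\rho t}\text{ for some }g\in L^1_{\rm loc}\Big\}.$$
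Smaller values mean faster convergence. We use their class of drifts:

(A1) $C\in L^1(\pi)\cap L^l_{\rm loc}$ for some $l>d$, and $\pi(C\cdot\nabla f)=0$ for all $f\in C_0^\infty$.

The size of a drift is its *mean speed* $\pi(|C|)$. Let $\mathcal C$ be the class of smooth compactly supported drifts satisfying (A1).

Put $V=\frac14|\nabla U|^2-\frac12\Delta U$. Throughout we assume condition (5) of HHS,

(A2) $V(x)\to\infty$ as $|x|\to\infty$.

For the bound on all drifts we need a quantitative version, which holds, for instance, for every Gaussian:

(A3) $V(x)\ge c|x|^q$ for large $|x|$, for some $c,q>0$.

The main result, Theorem 4, is that for $d\ge3$ and under (A3),
$$c\,(1+A^2)\le\sup_{\pi(|C|)\le A}\big(-\lambda(C)\big)\le K(1+A^2)\qquad\text{for all }A\ge0.\tag{2}$$
By Theorem 9 the same holds for $\rho(C)$. One might expect a linear law, because the drift needs time of order $1/A$ to carry mass across the state space. That reasoning is correct for the relaxation time. Theorem 10 identifies the optimal relaxation time for large $A$, up to a factor $1-e^{-1}$, in every dimension $d\ge 3$ and whatever the barriers of $U$. The gap can be far larger than the inverse relaxation time because $L_C$ is not normal. For this distinction, and a Markov chain exhibiting it, see Eberle and Lörler (2026).

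Our drifts come from Theorem 1, which says that drifts and jumps of the same mean speed can do the same things. Its closest predecessor is Camar-Eddine and Seppecher (2002), who obtain nonlocal symmetric Dirichlet forms as limits of three-dimensional diffusions with thin conducting fibers. Here the noise is fixed, the jumps are directed, and the mean speed is preserved. Our small sinks are on the capacity scale of Cioranescu and Murat (1982). The jump process of Section 3 was suggested by the damping $1/x$ of Castro and Cox (2001) and by the intertwinings of Diaconis and Fill (1990).

We collect some standard facts. Put $\mathcal E(f)=\pi(|\nabla f|^2)$. Let $H$ be the completion of $C_0^\infty$ for $\|f\|_H^2=\|f\|^2+\mathcal E(f)$, and let $H'$ be its dual. Multiplication by $\sqrt\pi$ carries $-L$ to $-\Delta+V$. By (A2), $-L$ has discrete spectrum $0=\omega_0<\omega_1\le\cdots$, and the embeddings $H\subset L^2(\pi)\subset H'$ are compact.

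The function $\psi=\sqrt\pi\in L^2(dx)$ solves $\Delta\psi=V\psi$. Since $V$ is bounded below, $\nabla\psi\in L^2(dx)$, that is, $\nabla U\in L^2(\pi)$. Outside a ball $\Delta\psi\ge\psi$. Thus $\psi\to0$ by the mean value inequality, and comparison with $e^{-|x|}$ gives
$$\pi(x)\le Ke^{-|x|}.\tag{3}$$

Under (A1), the diffusion (1) does not explode, has a transition density, leaves $\pi$ invariant, and satisfies
$$\operatorname{Dom}(L_C)\subset H,\qquad\mathcal E(f)\le-\langle L_Cf,f\rangle.\tag{4}$$
See Stannat (1999), Bogachev, Krylov and Röckner (2001), and (7) of HHS. In particular, $L_C$ has compact resolvent and $\|T(t)-\pi\|\le e^{-\omega_1t}$.

The letters $c,K$ denote positive constants depending on $U$ and $d$. In Section 2 they may also depend on the fixed jump data and test function. We fix a smooth nonincreasing $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

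Section 2 compares drifts with jumps. Section 3 proves (2). Section 4 treats the variational norm and the relaxation time, and Section 5 lists open problems.

**2. Drifts and jumps.** A *jump rule* is a finite measure $J$ on $\mathbb R^d\times\mathbb R^d$ whose two marginals coincide and are bounded by a multiple of $\pi$. Define
$$\langle Q_Jf,g\rangle=\iint g(x)\big(f(y)-f(x)\big)J(dx,dy),\qquad\operatorname{speed}(J)=\iint|x-y|\,J(dx,dy).$$
The operator $L+Q_J$ generates the reversible diffusion interrupted by jumps. In equilibrium, $J(dx,dy)$ is the number of jumps from $dx$ to $dy$ per unit time. For example, $J$ may describe any Metropolis–Hastings update performed at a constant rate.

THEOREM 1. *Let $d\ge3$. For every jump rule $J$ there are $C_n\in\mathcal C$ such that $\pi(|C_n|)\le\operatorname{speed}(J)$ and*
$$\|e^{tL_{C_n}}-e^{t(L+Q_J)}\|\to0\qquad\text{for all }t>0.$$
*Conversely, for every $C\in\mathcal C$ there are jump rules $J_n$ such that $\operatorname{speed}(J_n)\le\pi(|C|)$ and $\|e^{t(L+Q_{J_n})}-e^{tL_C}\|\to0$ for all $t>0$.*

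Call $G=L+Z$ *admissible* if $Z:H\to L^2(\pi)$ is bounded and $\langle Zf,f\rangle\le0$. Then $Z$ has $L$-bound zero, so $G$ generates a contraction semigroup and has $C_0^\infty$ as a core. By the Lax–Milgram lemma, $1-G:H\to H'$ is an isomorphism whose inverse has norm at most one. The operators in Theorem 1 are admissible. Write $G_n\Rightarrow G$ if $\|(1-G_n)^{-1}-(1-G)^{-1}\|\to0$.

LEMMA 2. *Let $G_n$ and $G$ be admissible.*

(i) *Suppose that for each $\phi$ in a dense subset of $H$ there are $\phi_n\in H$ with $\phi_n\to\phi$ in $L^2(\pi)$ and $G_n\phi_n\to G\phi$ in $H'$. Then $G_n\Rightarrow G$.*

(ii) *If $G_n\Rightarrow G$, then $\|e^{tG_n}-e^{tG}\|\to0$ for all $t>0$.*

PROOF. (i) The hypothesis gives $(1-G_n)^{-1}(1-G)\phi-\phi_n\to0$ in $H$. So $(1-G_n)^{-1}g\to(1-G)^{-1}g$ in $L^2(\pi)$ for a dense set of $g\in H'$. By uniform boundedness, the convergence is uniform on relatively compact subsets of $H'$. The unit ball of $L^2(\pi)$ is such a subset.

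(ii) By the Trotter–Kato theorem, the semigroups and their adjoints converge strongly, uniformly on $[0,t]$. Let $\Pi$ be the finite-rank projection onto the eigenfunctions with $\omega_j\le M$, and let $\|f\|\le1$. We have $\int_0^t\mathcal E(e^{sG}f)\,ds\le\frac12$, and likewise for $G_n$. Hence at some $s\in(0,t)$ both energies are at most $1/t$. Inserting $\Pi+(1-\Pi)$ at time $s$ gives
$$\|e^{tG_n}f-e^{tG}f\|\le\frac2{\sqrt{tM}}+\|\Pi(e^{sG_n}-e^{sG})\|+\|(e^{(t-s)G_n}-e^{(t-s)G})\Pi\|.$$
The last two terms tend to zero uniformly in $s$. Let $n\to\infty$ and then $M\to\infty$. $\square$

The next lemma also allows a compressible drift, provided that the jumps balance it.

LEMMA 3. *Let $d\ge3$. Let $b$ be a smooth compactly supported vector field, and let $J\ge0$ be a bounded compactly supported function on $\mathbb R^{2d}$. Put*
$$Zf(x)=b\cdot\nabla f(x)+\frac1{\pi(x)}\int\big(f(y)-f(x)\big)J(x,y)\,dy,$$
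*and suppose that $\pi(Zf)=0$ for all $f\in C_0^\infty$. Then $G=L+Z$ is admissible, and there are $C_n\in\mathcal C$ with $L_{C_n}\Rightarrow G$ and*
$$\limsup\pi(|C_n|)\le\pi(|b|)+\iint|x-y|J(x,y)\,dx\,dy.$$

PROOF. The hypothesis means that
$$\operatorname{div}(\pi b)(x)=\int\big(J(y,x)-J(x,y)\big)\,dy.\tag{5}$$
It gives $\langle Zf,f\rangle=-\frac12\iint(f(y)-f(x))^2J\le0$, so $G$ is admissible. We will replace each jump by a sink, a very thin pipe and a source. The whole construction lies in a fixed ball $O$, on which $\pi$ is bounded above and below.

*Step 1: the drift.* Cut a fixed large cube into cubes of side $1/n$. Index by $i$ the ordered pairs $(I,I')$ of small cubes for which $\Phi_i=\iint_{I\times I'}J>0$, and choose $x_i\in I$ and $y_i\in I'$.

Each small cube has to hold at most $Kn^d$ of these points. So we can arrange that the closed balls of radius $\ell=cn^{-2}$ about all the $x_i$ and $y_i$ are disjoint. Since $d\ge3$, a small perturbation also makes the segments $[x_i,y_i]$ pairwise disjoint. There are at most $K\ell^{-d}$ indices, and
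$$\Phi_i\le K\ell^d,\qquad\sum_i\Phi_i\delta_{(x_i,y_i)}\to J\,dx\,dy\quad\text{weakly}.\tag{6}$$

Let $\nu\le K\ell^{-d}$ be a smooth radial probability density supported in $\{\ell/2<|x|<\ell\}$. Let $u$ be the radial solution of $\Delta u=\nu-\delta_0$ that vanishes for $|x|\ge\ell$. The flux of $-\nabla u$ through each sphere about $0$ lies in $[0,1]$. Therefore
$$|\nabla u|\le K|x|^{1-d},\qquad\int|\nabla u|\,dx\le\ell,\qquad0\le u\le K\ell^{2-d}\ \text{ on }\operatorname{supp}\nu.$$
Write $u_z=u(\cdot-z)$ and $\nu_z=\nu(\cdot-z)$.

The functions $q_n=\operatorname{div}(\pi b)+\sum_i\Phi_i(\nu_{x_i}-\nu_{y_i})$ have integral zero. By (5) and (6), they are uniformly bounded and tend weakly to zero. Bogovskii's theorem provides a bounded linear right inverse of the divergence, from the mean-zero functions in $L^{2d}(O)$ to $W_0^{1,2d}(O)$ [Galdi (2011), Section III.3]. Applied to $-q_n$, it gives fields $e_n$ with $\operatorname{div}e_n=-q_n$. By compact embedding, these are continuous and tend to zero uniformly. Put
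$$Y_n=\pi b+e_n+\sum_i\Phi_i(\nabla u_{x_i}-\nabla u_{y_i}),\qquad\text{so that}\qquad\operatorname{div}Y_n=\sum_i\Phi_i(\delta_{y_i}-\delta_{x_i}).$$

Let $\Sigma_i$ be arc length on $[x_i,y_i]$ times the unit vector from $x_i$ to $y_i$. Its divergence is $\delta_{x_i}-\delta_{y_i}$. With a nonnegative mollifier $\varphi_\epsilon$ supported in $\{|x|<\epsilon\}$, set
$$C_{n,\epsilon}=\frac1\pi\Big(Y_n+\sum_i\Phi_i\Sigma_i\Big)*\varphi_\epsilon.$$
Then $C_{n,\epsilon}\in\mathcal C$, and
$$\pi(|C_{n,\epsilon}|)\le\pi(|b|)+\int|e_n|\,dx+\sum_i\Phi_i(|x_i-y_i|+2\ell).$$
By (6), the bound on the mean speed holds for any choice of $\epsilon=\epsilon_n$.

*Step 2: test functions.* Fix $\phi\in C_0^\infty$. We first flatten it near the endpoints. With $\ell'=\ell^{1+1/(2d)}$, put
$$\tilde\phi=\phi+\sum_z\eta(|\cdot-z|/\ell')\,(\phi(z)-\phi),$$
where $z$ runs over all the $x_i$ and $y_i$. Then $|\nabla\tilde\phi|\le K$, and $\tilde\phi=\phi$ outside a set of volume $K\ell^{1/2}$. So $\tilde\phi\to\phi$ in $H$.

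Next we correct it at the sinks. Put $\pi_i=\pi(x_i)$ and
$$s_i=\Phi_iu_{x_i}/\pi_i,\qquad\Theta(s)=1-e^{-s}\eta(s-M),\qquad h_i=\Theta(s_i),$$
where $M>0$ is chosen below. The function $h_i$ is smooth, is supported in the ball of radius $\ell$ about $x_i$, and equals $1$ near $x_i$. The flux bound and polar coordinates give
$$\int|\nabla h_i|^2dx\le\frac{\Phi_i}{\pi_i}\int_0^\infty\Theta'(s)^2ds\le K\Phi_i.\tag{7}$$
By Poincaré's inequality, $\int h_i^2\,dx\le K\ell^2\Phi_i$. Direct differentiation gives
$$\pi_i\Delta h_i+\Phi_i\nabla u_{x_i}\cdot\nabla h_i=\Theta'(s_i)\Phi_i\nu_{x_i}+\pi_i(\Theta''+\Theta')(s_i)|\nabla s_i|^2.\tag{8}$$

The last term of (8) vanishes unless $M+1\le s_i\le M+2$. On that set $|\Theta''+\Theta'|\le Ke^{-M}$, while for fixed $n$ the factor $|\nabla s_i|^2$ grows only polynomially in $M$. Choose $M=M_n$ so that this term is bounded by $1/n$ for all $i$. On the support of $\nu_{x_i}$ we have $s_i\le K\ell^2$, so $\Theta'(s_i)=1+O(\ell^2)$ there.

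Let $c_i=\phi(y_i)-\phi(x_i)$ and $\phi_n=\tilde\phi+\sum_ic_ih_i$. Then $\phi_n\to\phi$ in $L^2(\pi)$ and weakly in $H$. Moreover, $\phi_n$ equals $\phi(y_i)$ near both $x_i$ and $y_i$. We have
$$\begin{aligned}\operatorname{div}(\pi\nabla\phi_n)+Y_n\cdot\nabla\phi_n={}&\operatorname{div}(\pi\nabla\tilde\phi)+(\pi b+e_n)\cdot\nabla\phi_n+\sum_i\Phi_i(\nabla u_{x_i}-\nabla u_{y_i})\cdot\nabla\tilde\phi\\&+\sum_ic_i\operatorname{div}\big((\pi-\pi_i)\nabla h_i\big)+\sum_ic_i\big(\pi_i\Delta h_i+\Phi_i\nabla u_{x_i}\cdot\nabla h_i\big).\end{aligned}$$
Divide by $\pi$ and consider the five terms on the right.

1. The first tends to $L\phi$ in $H'$.
2. The second tends to $b\cdot\nabla\phi$ weakly in $L^2(\pi)$.
3. The third is bounded by $K\ell^d(\ell')^{1-d}\le K\ell^{1/2}$, because $\nabla\tilde\phi$ vanishes within distance $\ell'$ of the endpoints.
4. The fourth is $O(\ell)$ in $H'$, by (7) and the disjointness of the balls.
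5. The fifth is uniformly bounded. By (6) and (8), it tends weakly in $L^2(\pi)$ to $\pi(x)^{-1}\int(\phi(y)-\phi(x))J(x,y)\,dy$.

Weak convergence in $L^2(\pi)$ implies strong convergence in $H'$. Thus
$$L\phi_n+\pi^{-1}Y_n\cdot\nabla\phi_n\to G\phi\qquad\text{in }H'.\tag{9}$$

*Step 3: the pipes.* Fix $n$. Let $\chi_{i,\epsilon}$ equal $1$ within distance $\epsilon$ of $[x_i,y_i]$, equal $0$ beyond distance $\sqrt\epsilon$, and be affine in the logarithm of the distance in between. Since $d\ge3$, $\|\chi_{i,\epsilon}\|_H^2=O(1/|\log\epsilon|)$. Hence
$$\phi_{n,\epsilon}=\phi_n+\sum_i\chi_{i,\epsilon}\big(\phi(y_i)-\phi_n\big)\to\phi_n\qquad\text{in }H\text{ as }\epsilon\to0.$$

For small $\epsilon$, the gradient of $\phi_{n,\epsilon}$ vanishes on the support of every $\Sigma_i*\varphi_\epsilon$. It also vanishes on neighborhoods of the endpoints that do not depend on $\epsilon$. Outside these neighborhoods, $Y_n*\varphi_\epsilon\to Y_n$ uniformly. It follows that $L_{C_{n,\epsilon}}\phi_{n,\epsilon}$ tends in $H'$ to the left side of (9).

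Take a sequence in $C_0^\infty$ that is dense in $H$. Choose $\epsilon_n$ so that, for its first $n$ members, both errors of this step are at most $1/n$. Lemma 2(i) then applies to $C_n=C_{n,\epsilon_n}$. $\square$

PROOF OF THEOREM 1. Let $A=\operatorname{speed}(J)$, which is finite by (3). If $A=0$, then $Q_J=0$ and we take $C_n=0$.

Otherwise, cut $[-n,n)^d$ into cubes of side $1/n$. Let $\Psi_n(x,\cdot)$ be $\pi$ conditioned on the cube containing $x$, or on $[0,1]^d$ if there is no such cube. Put
$$J_n=\iint\Psi_n(x,\cdot)\otimes\Psi_n(y,\cdot)\,J(dx,dy).$$
This is a jump rule with a bounded compactly supported density, and its marginals are at most $K\pi$. By (3), $\iint|x-x'|\Psi_n(x,dx')\pi(dx)\to0$. So $J_n\to J$ weakly and $\operatorname{speed}(J_n)\to A$. After multiplying $J_n$ by factors tending to one, we may assume $\operatorname{speed}(J_n)<A$.

For $\phi\in C_0^\infty$, the functions $Q_{J_n}\phi$ are uniformly bounded and converge weakly to $Q_J\phi$. They therefore converge in $H'$, and $L+Q_{J_n}\Rightarrow L+Q_J$. Apply Lemma 3, with $b=0$, to each $J_n$. A diagonal sequence and Lemma 2(ii) give the first assertion.

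For the converse, the flow $\vartheta_t$ of $C$ preserves $\pi$. Let $J_n$ be $n$ times the law of $(X,\vartheta_{1/n}X)$, where $X$ has law $\pi$. Then $\operatorname{speed}(J_n)\le\pi(|C|)$, and $Q_{J_n}\phi=n(\phi\circ\vartheta_{1/n}-\phi)\to C\cdot\nabla\phi$ uniformly. Apply Lemma 2. $\square$

**3. The optimal spectral gap.** The two halves of (2) hold under slightly different assumptions.

THEOREM 4. (i) *Let $d\ge3$. There is $c>0$ such that for every $A\ge0$ some $C\in\mathcal C$ satisfies*
$$\pi(|C|)\le A,\qquad\lambda(C)\le-c(1+A^2).$$

(ii) *Let $d\ge1$ and assume* (A3). *There is $K<\infty$ such that every $C$ satisfying* (A1) *has*
$$\lambda(C)\ge-K\big(1+\pi(|C|)^2\big).$$

A one-dimensional model explains (i). Let a particle move to the right at unit speed and jump, at rate $1/x$, to a uniform point of $[0,x]$. In time $t$ this motion carries the uniform law on $[0,r]$ exactly to the uniform law on $[0,r+t]$. So the jumps restore equilibrium behind the particle, while the spectrum sees only a one-way transport. A one-way transport at speed $2\theta$, with diffusion, has gap $\theta^2$. We now build a radial version for general $\pi$.

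Write $r=|x|$, let $B_r$ be the centered ball of radius $r$, and put $m(r)=\pi(B_r)$ and $a=m'/m$. By (3), $a$ is bounded on $[1,\infty)$ and $m+rm'\le K\min(r,1)$. Let $\overline f(r)$ be the $\pi$-weighted average of $f$ over the sphere of radius $r$. Define
$$F(r)=\frac1{m(r)}\int_{B_r}f\,d\pi,\qquad Sf(x)=f(x)-F(|x|).$$
Differentiation gives $F'=a\,\overline{Sf}$ and $\frac d{dr}\int_{B_r}(f-F(r))^2d\pi=m'\,\overline{(Sf)^2}$. Hence
$$\|Sf\|=\|f-\pi(f)\|,\tag{10}$$
which is a version of the classical isometry for Hardy's averaging operator.

The radial field
$$\xi(x)=\frac x{\pi(x)}\int_0^1t^{d-1}\pi(tx)\,dt$$
is smooth and satisfies $\operatorname{div}(\pi\xi)=\pi$. Let $k(r)\ge0$ be smooth, nonincreasing, constant near $0$ and compactly supported. Put
$$b=k\xi,\qquad v=|b|,\qquad\sigma=-k'|\xi|\ge0,\qquad Zf=b\cdot\nabla f-\sigma Sf.$$
The divergence theorem gives
$$\operatorname{div}(\pi b)=(k-\sigma)\pi,\qquad m'\overline v=km,\qquad m'\overline\sigma=-k'm.\tag{11}$$
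The operator $Z$ has the form in Lemma 3, with
$$J(x,y)=\sigma(x)\pi(x)\pi(y)\mathbf 1_{\{|y|<|x|\}}/m(|x|).$$
This function is bounded, because $\sigma$ vanishes near $0$.

Let $w(r)\ge1$ be Lipschitz, nondecreasing, and constant near $0$ and near $\infty$. Put $\alpha=w'/w$ and
$$[f_1,f_2]=\int w\,Sf_1\,Sf_2\,d\pi.$$

LEMMA 5. *Let $f\in C_0^\infty$, $g=Sf$ and $G=L+Z$. Then $\pi(Zf)=0$ and*
$$-2[Gf,f]=\int w\Big(2|\nabla f|^2+2\alpha g\,\partial_rf+(\alpha v+k+\sigma)g^2\Big)d\pi.\tag{12}$$

PROOF. The function $g$ is bounded and Lipschitz, and $g=O(r)$ at the origin. Its gradient is $\nabla f-a\overline g\,x/r$.

By Fubini's theorem, $[Lf,f]=\langle Lf,\phi\rangle$, where
$$\phi(x)=(wg)(x)-\int_{|x|}^\infty w\,a\,\overline g\,ds.$$
The terms containing $a\overline g$ cancel in the gradient of $\phi$, leaving $\nabla\phi=w\nabla f+w'g\,x/r$. Therefore
$$[Lf,f]=-\int w\big(|\nabla f|^2+\alpha g\,\partial_rf\big)\,d\pi.\tag{13}$$

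Next, by (11),
$$\pi^{-1}\operatorname{div}(\pi gb)=Zf-va\overline g+kg.$$
Since $a\overline v=k$, the function $kg-va\overline g$ has average zero on each sphere. Integrating over $B_r$ gives $\int_{B_r}Zf\,d\pi=m'\,\overline{vg}$. For large $r$ this says that $\pi(Zf)=0$. It also shows that
$$SZf=b\cdot\nabla g-\sigma g+va\overline g-a\,\overline{vg}.$$
After multiplication by $wg$, the last two terms cancel on each sphere. Integration by parts and (11) now give
$$[Zf,f]=-\frac12\int\big(w'v+w(k-\sigma)\big)g^2d\pi-\int w\sigma g^2d\pi.$$
Adding (13) proves (12). $\square$

LEMMA 6. *For every $\theta\ge1$, the function $k$ can be chosen so that*
$$\pi(|b|)+\iint|x-y|J\,dx\,dy\le K_1\theta,\qquad\|e^{tG}-\pi\|\le M_\theta\,e^{-\theta^2t/4}\quad(t\ge0).$$
*Here $M_\theta<\infty$, and $K_1$ does not depend on $\theta$.*

PROOF. Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $1/s\le\zeta(s)\le2/s$ for $s\ge1$. For $r\le1$ we have $|\xi|\ge cr$. For $r\ge1$, (3) gives $|\xi|\ge cr^{1-d}/\pi(x)\ge cr^2$. So there is $K_0\ge1$ with $K_0\zeta(r)|\xi|\ge2r$ everywhere.

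With $R\ge2$ to be chosen, let
$$k(r)=K_0\theta^2\zeta(\theta r)\zeta(r)\eta(r/R),\qquad\alpha(r)=\theta\,\eta(r/R)\mathbf 1_{\{r\ge1/\theta\}},\qquad w(r)=\exp\int_0^r\alpha.$$

We first bound the mean speed. Since $|x-y|\le2|x|$ on the support of $J$, (11) bounds it by
$$\int_0^\infty km\,dr-2\int_0^\infty rk'm\,dr=\int_0^\infty k\,(3m+2rm')\,dr.$$
As $k\le2K_0\theta\zeta(r)/r$, this is at most $K_1\theta$, uniformly in $R$.

For $r\ge1/\theta$ we have $v\ge2\alpha$, and for $r<1/\theta$ we have $k\ge\theta^2$. Thus $\alpha v-\alpha^2+k\ge\theta^2\mathbf 1_{B_R}$. Let $f\in C_0^\infty$ and $E=\int w|\nabla f|^2d\pi$. Using $2\alpha g\,\partial_rf\ge-|\nabla f|^2-\alpha^2g^2$ in (12), we obtain
$$-2[Gf,f]\ge E+\theta^2[f,f]-\theta^2\int_{B_R^c}wg^2d\pi.\tag{14}$$

To control the last term, let $\delta_R$ be the supremum of $\|\psi\|^2/\|\psi\|_H^2$ over nonzero $\psi\in H$ that vanish on $B_{R-1}$. The compactness of $H\subset L^2(\pi)$ implies $\delta_R\to0$. Take $\psi=\chi\sqrt w\,g$, where $\chi=\min\{1,(r-R+1)_+\}$. Then
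$$|\nabla\psi|\le\sqrt w\,\big(|\nabla f|+K|\overline g|+(1+\theta)|g|\big),\qquad\int w\overline g^2d\pi\le[f,f].$$
Consequently
$$\int_{B_R^c}wg^2d\pi\le\|\psi\|^2\le K\delta_R\big(E+\theta^2[f,f]\big),$$
with $K$ independent of $R$ and $\theta$. Choose $R$ so that $K\delta_R\theta^2\le\frac12$.

Now (14) gives $[Gf,f]\le-\frac14\theta^2[f,f]$. By (10) the form $[\cdot,\cdot]$ is continuous on $L^2(\pi)$, so this inequality extends from the core $C_0^\infty$ to $\operatorname{Dom}(G)$. Gronwall's lemma and (10) give the result with $M_\theta^2=\sup w$. $\square$

For (ii) we compare two estimates of a trace. A large gap forces the trace to be bounded after a short time. A slow drift leaves many closed paths at that time, which forces it to be large.

LEMMA 7. *Assume* (A1) *and* (A3), *and put $\kappa=d/2+d/q$. For $0<s\le1$, the operator $T(s)$ is Hilbert–Schmidt. If $\lambda(C)\le-1/s$, then for all integers $n\ge1$,*
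$$\operatorname{tr}T(s)^{2n}\le1+Ks^{-\kappa}e^{-2(n-1)}.$$

PROOF. We use the familiar estimate for the contraction of volumes. Let $f_1,\dots,f_j\in\operatorname{Dom}(L_C)$, and let $W(t)$ be the Gram determinant of the functions $T(t)f_i$. While $W(t)>0$, let $\psi_1,\dots,\psi_j$ be an orthonormal basis of their span. By (4) and Ky Fan's minimum principle,
$$\frac{W'}W=2\sum_i\langle L_C\psi_i,\psi_i\rangle\le-2\sum_i\mathcal E(\psi_i)\le-2(\omega_0+\dots+\omega_{j-1}).$$
So the product of the $j$ largest singular values of $T(s)$ is at most $e^{-s(\omega_0+\dots+\omega_{j-1})}$, for every $j$. Such inequalities between products imply the corresponding inequality between sums of squares [Simon (2005), Chapter 1]. Together with the Golden–Thompson–Symanzik inequality and (A3), this gives
$$\|T(s)\|_{\rm HS}^2\le\sum_je^{-2s\omega_j}\le Ks^{-d/2}\int e^{-2sV}dx\le Ks^{-\kappa}.$$

Let $z_1,z_2,\dots$ be the nonzero eigenvalues of $T(s)$ on the mean-zero functions, counted with algebraic multiplicity. By the spectral mapping theorem for the point spectrum, each $z_j$ is $e^{s\mu}$ for a nonzero eigenvalue $\mu$ of $L_C$. Hence $|z_j|\le e^{-1}$. Weyl's inequality gives $\sum|z_j|^2\le\|T(s)\|_{\rm HS}^2$, and Lidskii's theorem gives $\operatorname{tr}T(s)^{2n}=1+\sum z_j^{2n}$. The bound follows. $\square$

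LEMMA 8. *Assume* (A1) *and* (A3), *and put $A=\pi(|C|)$. For $0<s\le1$ and all integers $n,N\ge1$,*
$$\operatorname{tr}T(s)^{2n}\ge N^d\big(1-K_2\sqrt s\,(N+A)\big)_+^{2n}.$$

PROOF. Start $X$ from $\pi$. Let $\mu(x,y)=\pi(x)p(s,x,y)$ be the density of $(X(0),X(s))$. Let $\Gamma_s$ be the kernel of $e^{s\Delta}$, and put $\mu_0(x,y)=\pi(x)\Gamma_s(y-x)$.

For $\phi\in C_0^\infty(\mathbb R^{2d})$, let $\phi_t(x,\cdot)=e^{(s-t)\Delta}\phi(x,\cdot)$. Then $|\nabla_y\phi_t|\le K\|\phi\|_\infty/\sqrt{s-t}$. Itô's formula gives
$$\iint\phi\,(\mu-\mu_0)\,dx\,dy=\mathbb E\int_0^s(C-\nabla U)(X(t))\cdot\nabla_y\phi_t(X(0),X(t))\,dt.$$
By stationarity, $\iint|\mu-\mu_0|\le K\sqrt s\,(1+A)$. Also,
$$\iint|\mu_0(x,y)-\mu_0(y,x)|\,dx\,dy\le K\sqrt s\int|\nabla\pi|\,dx\le K\sqrt s.$$
The symmetric function $\hat\mu(x,y)=\min\{\mu(x,y),\mu(y,x)\}$ therefore satisfies
$$\iint|\hat\mu-\mu_0|\,dx\,dy\le K\sqrt s\,(1+A).\tag{15}$$

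Cut $[0,1]^d$ into $N^d$ equal cubes $I$, and put $\beta_I=\pi(I)^{-1}\iint_{I\times I}\hat\mu\in[0,1]$. A Gaussian step with kernel $\Gamma_s$, taken from a uniform point of $I$, ends outside $I$ with probability at most $KN\sqrt s$. The density $\pi$ is bounded above and below on $[0,1]^d$. So (15) gives
$$N^{-d}\sum_I(1-\beta_I)\le K_2\sqrt s\,(N+A).\tag{16}$$

The kernel of $T(s)$ with respect to $\pi$ is $P(x,y)=\mu(x,y)/(\pi(x)\pi(y))\ge0$. Since it is Hilbert–Schmidt,
$$\operatorname{tr}T(s)^{2n}=\int P(x_1,x_2)P(x_2,x_3)\cdots P(x_{2n},x_1)\,d\pi^{\otimes2n}.$$
Keep only the points whose coordinates all lie in one cube, and replace $P$ by the smaller kernel $\hat\mu(x,y)/(\pi(x)\pi(y))$. On $L^2(I,\pi)$, the latter defines a self-adjoint operator $P_I$. Testing it on constants gives $\|P_I\|\ge\beta_I$. Thus
$$\operatorname{tr}T(s)^{2n}\ge\sum_I\operatorname{tr}P_I^{2n}\ge\sum_I\beta_I^{2n}.$$
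Jensen's inequality and (16) finish the proof. $\square$

PROOF OF THEOREM 4. (i) If $A<2K_1$, take $C=0$. Otherwise, apply Lemma 6 with $\theta=A/(2K_1)$. Fix $t$ so large that $\|e^{tG}-\pi\|<e^{-\theta^2t/8}$. By Lemmas 2, 3 and 5, some $C\in\mathcal C$ has $\pi(|C|)\le A$ and $\|T(t)-\pi\|<e^{-\theta^2t/8}$.

Every nonzero point $\mu$ of the spectrum of $L_C$ is an eigenvalue with a mean-zero eigenfunction. So $|e^{t\mu}|\le\|T(t)-\pi\|$, and
$$\lambda(C)\le-\theta^2/8=-A^2/(32K_1^2).$$

(ii) Put $A=\pi(|C|)$, and fix $\epsilon\in(0,1)$ with $1-2K_2\epsilon\ge e^{-d/(4\kappa)}$. Suppose that $\lambda(C)\le-\gamma$ for some finite $\gamma\ge(1+A)^2/\epsilon^2$. Take
$$s=1/\gamma,\qquad N=\lceil\epsilon\sqrt\gamma\,\rceil,\qquad n=1+\lceil\tfrac\kappa2\log\gamma\rceil.$$
Then $\sqrt s\,(N+A)\le2\epsilon$ and $2n\le4+\kappa\log\gamma$. Lemmas 7 and 8 give
$$\epsilon^de^{-d/\kappa}\gamma^{d/4}\le\operatorname{tr}T(s)^{2n}\le1+K.$$
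Hence $\gamma$ is bounded by a constant $K'$ depending only on $U$ and $d$. This proves that $-\lambda(C)\le\max\{K',(1+A)^2/\epsilon^2\}$. $\square$

**4. Variational norm and relaxation time as criteria.** Theorem 4 of HHS states that $\rho(C)\le\lambda(C)$ when (A1) holds, $\lambda(0)<0$, and $\nabla U$ and $C$ are locally bounded. They asked when equality holds. With discrete spectrum, a standard argument supplies the reverse inequality.

THEOREM 9. *If* (A1) *holds, then $\rho(C)\ge\lambda(C)$, with equality for locally bounded $C$. Consequently, both parts of Theorem 4 hold with $\rho(C)$ in place of $\lambda(C)$.*

PROOF. Suppose that the inequality defining $\rho(C)$ holds with exponent $\rho$. For $\phi,\psi\in C_0^\infty$, we then have $\langle T(t)\phi-\pi(\phi),\psi\rangle=O(e^{\rho t})$. Its Laplace transform,
$$\langle(z-L_C)^{-1}\phi,\psi\rangle-\pi(\phi)\pi(\psi)/z,$$
is therefore holomorphic for $\operatorname{Re}z>\rho$.

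The resolvent is meromorphic, and its residue at an eigenvalue is a nonzero projection. Since $C_0^\infty$ is dense, no nonzero eigenvalue lies in this half-plane. So $\lambda(C)\le\rho$. The rest follows from the cited theorem of HHS. $\square$

The exponents $\lambda(C)$ and $\rho(C)$ describe large times. The onset of convergence is measured by the relaxation time $\inf\{t:\|T(t)-\pi\|\le e^{-1}\}$. Let $\tau(A)$ be its infimum over drifts that satisfy (A1) and $\pi(|C|)\le A$. Put
$$D_\pi=\iint|x-y|\,\pi(dx)\pi(dy).$$

THEOREM 10. *Let $d\ge3$. For all $A,t>0$,*
$$1-\frac{(A+\pi(|\nabla U|))\,t+\sqrt{2dt}}{D_\pi}\le\inf_{\pi(|C|)\le A}\|T(t)-\pi\|\le e^{(\lambda(0)-A/D_\pi)t}.$$
*In particular, $\tau(A)\le D_\pi/A$ for all $A>0$, and*
$$\liminf_{A\to\infty}A\,\tau(A)\ge(1-e^{-1})D_\pi.$$

PROOF. The jump rule $J=(A/D_\pi)\,\pi\otimes\pi$ has speed $A$. On mean-zero functions, $L+Q_J=L-A/D_\pi$. So Theorem 1 gives the upper bound.

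For the lower bound, start $X$ from $\pi$, and let $Y$ be an independent sample from $\pi$. For every $f\in L^2(\pi)$,
$$\mathbb E\big(f(X(t))-f(X(0))\big)^2\ge\big(1-\|T(t)-\pi\|\big)\,\mathbb E\big(f(Y)-f(X(0))\big)^2.$$
Apply this to $f=\mathbf 1_{\{e\cdot x\le s\}}$, and integrate over $s\in\mathbb R$ and over unit vectors $e$. The integral of $(f(x)-f(y))^2$ is a fixed multiple of $|x-y|$. Hence
$$\big(1-\|T(t)-\pi\|\big)D_\pi\le\mathbb E|X(t)-X(0)|\le t\,\pi(|C-\nabla U|)+\sqrt{2dt}.$$
The statements about $\tau(A)$ follow by taking $t$ to be a constant multiple of $1/A$. $\square$

REMARK. By Theorem 10, the rate of order $A^2$ in Theorem 4 cannot take effect before a time of order $D_\pi/A$. For the drifts of Theorem 4(i), any estimate $\|T(t)-\pi\|\le Me^{-cA^2t}$ must have $M$ exponentially large in $A$. Thus the constant in front of the exponential cannot be ignored when drifts are compared.

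**5. Discussion and related problems.** Theorem 4 gives the order of the optimum in problem ($\lambda1$) of HHS at every mean speed. Theorem 1 applies to any criterion that is continuous in the semigroup. For such a criterion, the infimum over drifts in $\mathcal C$ equals the infimum over jump rules with the same bound on the mean speed.

Our drifts are smooth, but they are very large inside very thin pipes. The theorems describe what the family (1) can achieve, and they do not provide a practical sampler. They also say nothing about the restricted family $C=S\nabla U$, with $S$ skew symmetric, in problem ($\lambda2$) of HHS. The following questions remain open here.

(Q1) By Hölder's inequality, Theorem 4(ii) also holds when the size of $C$ is measured in $L^p(\pi)$ with $p>1$. Is the quadratic rate still attained? The case $p=2$ corresponds to a prescribed rate of entropy production.

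(Q2) What is the optimal order when $d=2$? Theorem 4(ii) applies. Lemma 3, however, needs pipes that avoid each other and have zero capacity, and both properties fail in the plane.

(Q3) Does $A^{-2}\inf_{\pi(|C|)\le A}\lambda(C)$ have a limit as $A\to\infty$, and how does it depend on $U$? Can (A3) be replaced by (A2) in Theorem 4(ii)?
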